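\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\qed}{\hfill\mbox{$\Box$}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aind}{A_{\rm ind}}
\newcommand{\Th}{\mathop{\rm Th}}
\title{Naming a strongly dependent set of reals preserves NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Baizhanov and Baldwin \cite{BB}, and then Baizhanov, Baldwin and Shelah
\cite{BBS}, study a stable structure $M$ with an arbitrary subset $A$
named. Their aim is to reduce the behavior of the pair $(M,A)$ to that of
the structure induced on $A$, and Baldwin \cite{Ba} asks for the same
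reduction when $M$ is unstable. The prototype is a theorem of Pillay
\cite{Pi} and Casanovas and Ziegler \cite{CZ}: if $M$ is strongly minimal,
for instance the complex field, the pair is stable whenever the induced
structure is. We prove a theorem of this kind for the real field.

\begin{definition}
Let $M$ be an $L$-structure and $A\subseteq M^n$ an infinite set, named by
a new predicate $P$. Put $L^*=L\cup\{P\}$.
\begin{enumerate}
\item $\Aind$ is the structure on $A$ with a relation $A^k\cap X$ for each
$X\subseteq M^{nk}$ which is $L$-definable without parameters.
\item A formula is {\em bounded} if it has the form
$(Q_1u_1\in P)\cdots(Q_ku_k\in P)\,\theta$ with $\theta\in L$. The pair
$(M,A)$ is {\em bounded} if, after finitely many elements are named, every
$L^*$-formula is equivalent to a bounded one.
\item For ordered $M$, the pair is {\em definably complete} if every subset
of $M$ definable in it with parameters has a supremum in
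$M\cup\{\pm\infty\}$.
\item Formulas $\varphi_j(u;z_j)$, $j<\omega$, in a fixed finite tuple $u$
form a {\em pattern} in a complete theory if for every $N$ there are
$b_{j,i}$ $(j,i<N)$ and $a_\sigma$ $(\sigma:N\to N)$ such that
$\varphi_j(a_\sigma;b_{j,i})$ holds exactly when $\sigma(j)=i$. A theory
with no pattern is {\em strongly dependent}.
\end{enumerate}
\end{definition}

Strong dependence, due to Shelah \cite{Sh2}, is an analogue of
superstability for theories without the independence property (NIP). It
implies NIP, and it holds for superstable theories, weakly o-minimal
theories, and all theories of finite dp-rank.

Chernikov and Simon \cite{CS} proved that a bounded pair has NIP if $M$ and
$\Aind$ do. Over the reals, boundedness has been established one family of
examples at a time: for $2^{\mathbb Z}$ \cite{D1}, dense pairs \cite{D2},
multiplicative groups \cite{DGu,BZ}, iteration sequences \cite{MT}, elliptic
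curves \cite{GH}, and dense independent sets \cite{DMS}. One would like to
dispense with this step.

\begin{conjecture}[naive]
If $M$ is o-minimal and $\Aind$ has NIP, then $(M,A)$ has NIP.
\end{conjecture}

This is known to fail for pairs of real closed fields (see
\cite[\S2]{CS}). A simpler example shows the reason.

\begin{lemma}\label{counter}
There are an ordered $\Q$-vector space $M$ and $A\subseteq M^2$ such that
$\Aind$ is o-minimal and $(M,A)$ has the independence property.
\end{lemma}

Proof. For $\Q\subseteq S\subseteq\R$ let
$M=\R\oplus\bigoplus_{s\in S}\Q e_s$, ordered so that
$1\ll e_s\ll e_t$ when $s<t$. Let $A=\{(q,e_q):q\in\Q\}$. By quantifier
elimination in $M$, the structure $\Aind$ is interdefinable with $(\Q,+,<)$.
The pair defines $\R$, as the convex hull of the first projection of $A$.
It also defines $S$, since an irrational $r\in\R$ is in $S$ just when
$\exists y\,\forall (q,e)\in P\,(q<r\leftrightarrow e<y)$. Take reals $a_i$
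$(i<\omega)$ and $b_J$ ($J\subseteq\omega$ finite) which together with $1$
are linearly independent over $\Q$, and let
$S=\Q\cup\{a_i+b_J:i\in J\}$. Then $x+x'\in S$ has the independence
property. \qed

Here the pair sees which cuts are filled, and $\Aind$ does not. In the real
line every cut is filled. Our main result is that a definable form of this
is enough.

\begin{theorem}\label{main}
Let $M$ be an o-minimal expansion of an ordered group and let $(M,A)$ be
definably complete. If $\Aind$ is strongly dependent, then $(M,A)$ is
bounded and has NIP. In particular this holds for every o-minimal expansion
of $(\R,<,+)$ and every $A\subseteq\R^n$ with $\Aind$ strongly dependent.
\end{theorem}

The set $A$ need not be small, dense, discrete or closed, and it need not
carry any algebraic structure.

The proof falls into two parts. Section~1 shows, with no assumption on
$\Aind$, that boundedness can fail only if some model defines a closed
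nowhere dense set of infinite Cantor--Bendixson rank. Section~2 turns such a
set into a pattern in $\Aind$. Section~3 axiomatizes these pairs, determines
when strong dependence itself is preserved, and treats the rational points
of abelian varieties. We do not know whether NIP for $\Aind$ suffices in
Theorem~\ref{main}. It does whenever the ranks are finite
(Theorem~\ref{nip}).

Several earlier results point in this direction. Describing definable sets
by unions and intersections indexed by the predicate goes back to Friedman
and Miller \cite{FM}, who assume that all definable images of powers of $A$
are nowhere dense. Savatovsky \cite[4.3]{Sa} transfers NIP from $\Aind$
under an internality hypothesis, when every definable set of reals has
interior or is nowhere dense. Dense subgroups with a weakly o-minimal or
dp-minimal structure are treated in \cite{BHP,SW}. The use of externally
definable sets over the reals is developed in \cite{Wal}, and the idea of
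building patterns from discrete sets at separated scales comes from Dolich
and Goodrick \cite{DG}.

\section{Bounding a quantifier}

We analyze the sets $\chi(x,M)$ for bounded $\chi(x,y)$. The difficulty is
that a union of intervals indexed by $P$ may have boundary points which are
not endpoints of any of those intervals. We have to reach such points
without quantifying over $M$.

\begin{notation}
\begin{enumerate}
\item $T$ is a complete o-minimal theory extending the theory of ordered
groups, so its models are divisible and abelian. $T_0$ is the $L^*$-theory
consisting of $T$, `$P$ is infinite', and definable completeness.
\item The letters $u,v,w$ denote finite tuples of elements of $P$.
Quantifiers, unions and suprema over them range over $P$. The letter $x$
denotes a tuple from $M$, and $y$ a single element.
\item A relation is {\em bounded} if it is equivalent modulo $T_0$ to a
bounded formula.
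\item For $X\subseteq M$, we write $\partial X$ for the boundary, $X'$ for
the set of nonisolated points of $X$, and $X^{(j)}$ for the $j$-th iterate of
$X\mapsto X'$. A {\em component} of $X$ is a maximal convex subset.
\end{enumerate}
\end{notation}

Bounded relations are closed under Boolean operations, quantification over
$P$, and substitution of $L$-definable functions.

\begin{definition}
\begin{enumerate}
\item A {\em $P$-function} is a function $g(x)$ with values in
$M\cup\{\pm\infty\}$, definable in $T_0$ without parameters, such that the
relations $y<g(x)$, $y>g(x)$, $g(x)=+\infty$ and $g(x)=-\infty$ are bounded.
For a $P$-function $g(x,u)$, let $g(x,P)$ be the set of its finite values as
$u$ varies.
\item A family of sets $U_x\subseteq M$ is {\em $P$-open} if
$U_x=\bigcup_u(l(x,u),r(x,u))$ for some $P$-functions $l,r$. Empty intervals
are allowed.
\item Let $\Sigma\supseteq T_0$ be an $L^*$-theory. A family
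$X_x\subseteq M$ is {\em thin} (in $\Sigma$) if for some $P$-function $g$ we
have $X_x\subseteq g(x,P)$ for all $x$ in all models of $\Sigma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{functions}
\begin{enumerate}
\item If $\chi(x,y)$ is bounded and $g$ is a $P$-function, then `$g(x)$ is
finite and $\chi(x,g(x))$' is bounded.
\item The $L$-definable functions and the constants $\pm\infty$ are
$P$-functions. The $P$-functions are closed under definition by finitely many
bounded cases and, where the inner values are finite, under composition.
\item If $g(x,u)$ is a $P$-function, so are $\sup_ug(x,u)$ and
$\inf_ug(x,u)$.
\end{enumerate}
\end{lemma}

Proof. 1) By o-minimality the matrix of $\chi$ is a Boolean combination of
$L$-formulas not involving $y$ and of formulas $y<f(x,u)$ and $y>f(x,u)$
with $f$ an $L$-definable function. Each of these is bounded after $g(x)$ is
put for $y$. Item 2) follows from 1).

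3) By 2) we may set aside the cases in which some value is $+\infty$ or all
values are $-\infty$. So consider $\sup S$, where $S=g(x,P)\ne\emptyset$. By
1), quantification over $S$ preserves boundedness. Now $y<\sup S$ if and
only if $y<s$ for some $s\in S$. By definable completeness,
$$\sup S<+\infty\iff(\exists s,t,t'\in S)(\forall s'\in S)\ s'\le s+|t-t'|.$$
Finally, $y>\sup S$ if and only if either $S$ has a largest element and it
is less than $y$, or there are $t\ne t'$ in $S$ with $s+|t-t'|\le y$ for all
$s\in S$. Indeed, if $\sup S$ is finite and not attained, then $S$ has
arbitrarily small nonzero differences. Infima are symmetric. \qed

We use this lemma freely. It allows us to compare $P$-functions, and to
restrict a supremum or a union to those $u$ satisfying a bounded condition.
Thin families and $P$-open families are closed under unions indexed by $P$.
They are also closed under finite unions: add variables $v,v'$ and
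distinguish the cases $v=v'$ and $v\neq v'$.

\begin{lemma}\label{components}
Let $U_x$ be $P$-open. The relation $[a,b]\subseteq U_x$ is bounded in
$x,a,b$. Moreover, there are $P$-functions $l^*,r^*$ such that the nonempty
intervals $(l^*(x,u),r^*(x,u))$ are exactly the components of $U_x$.
\end{lemma}

Proof. We suppress $x$ and write $U=\bigcup_u(l(u),r(u))$. Consider the
$P$-function
$$\delta(y)=\sup_u\min\{y-l(u),\,r(u)-y\}.$$
It is either constantly $\pm\infty$, or finite and $1$-Lipschitz, and it is
positive exactly on $U$. We claim that for $a\le b$,
$$[a,b]\subseteq U\iff a\in U\ \mbox{ and }\
\inf\{\delta(r(u)):a\le r(u)\le b\}>0,$$
where $\inf\emptyset=+\infty$. The right side is bounded.

In a definably complete structure a continuous definable function on
$[a,b]$ attains its minimum \cite{Mi}. This gives the implication from left
to right. For the converse, let $\eta\in M$ be positive and at most the
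infimum, and suppose $[a,b]\not\subseteq U$. The closed set
$[a,b]\setminus U$ has a least element $s$, and $s>a$. Choose $y\in[a,s)$
with $s-y<\eta$, and $u$ with $l(u)<y<r(u)$. Since $s\notin U$, we have
$r(u)\le s$. So $r(u)\in[a,b]$ and $\delta(r(u))\ge\eta>s-r(u)$. Thus one of
the intervals contains $r(u)$ and extends beyond $s$, a contradiction.

Two nonempty intervals of the family lie in the same component if and only
if they meet or the closed interval between them is contained in $U$. This is
therefore a bounded relation on their indices. For $l(u)<r(u)$, let $l^*(u)$
be the infimum of $l(v)$, and $r^*(u)$ the supremum of $r(v)$, over all $v$
so related to $u$. For other $u$ let both be $0$. \qed

\begin{lemma}\label{derivative}
Let $U_x$ be $P$-open and put $F_x=\partial U_x$.
\begin{enumerate}
\item The exterior $V_x=M\setminus(U_x\cup F_x)$ is $P$-open.
\item For each $j$, the family $M\setminus F_x^{(j)}$ is $P$-open and the
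family $F_x^{(j)}\setminus F_x^{(j+1)}$ is thin in $T_0$.
\end{enumerate}
\end{lemma}

Proof. 1) Again suppress $x$, and let $u,v$ range over the indices of
nonempty intervals. Define $P$-functions
$$p(y)=\sup\{r(u):l(u)<y\},\qquad q(y)=\inf\{l(u):r(u)>y\}.$$
Then $y\in V$ if and only if $p(y)<y<q(y)$, and in that case $(p(y),q(y))$
is the component of $y$ in $V$. If both of its endpoints are finite, they
are approximated by values $r(u)$ and $l(v)$ respectively, so the component
contains a point $m=(r(u)+l(v))/2$. Hence $V$ is the union of
$(-\infty,\inf U)$, of $(\sup U,+\infty)$, and of the intervals
$(p(m),q(m))$ for those $m$ of this form which lie in $V$. This is a $P$-open
family.

2) By 1), $M\setminus F=U\cup V$ is $P$-open. Suppose $M\setminus F^{(j)}$
is $P$-open, with components given by $l^*,r^*$. The isolated points of
$F^{(j)}$ are the points $r^*(u)=l^*(v)$ at which two components abut. So
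they form a thin family, and $M\setminus F^{(j+1)}$ is obtained from
$M\setminus F^{(j)}$ by adding the intervals $(l^*(u),r^*(v))$ for these
pairs $u,v$. \qed

\begin{definition}
Let $\Sigma\supseteq T_0$.
\begin{enumerate}
\item $\Sigma$ has {\em finite ranks} if for each $P$-open family $U_x$
there is a $j$ such that $\Sigma$ proves
$\forall x\,((\partial U_x)^{(j)}=\emptyset)$.
\item The {\em smallness axioms} say, for each $P$-function $g$, that
$g(x,P)$ has empty interior for all $x$.
\end{enumerate}
\end{definition}

By compactness, $\Sigma$ has finite ranks unless one of its models defines a
closed nowhere dense $F\subseteq M$ with every $F^{(j)}$ nonempty. For
example, it has finite ranks if all its models have o-minimal or d-minimal
open core.

\begin{lemma}\label{normal}
Suppose $\Sigma$ has finite ranks. For every bounded $\chi(x,y)$ there is a
$P$-open family $U_x$ such that the symmetric difference
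$\chi(x,M)\mathbin{\triangle}U_x$ is thin in $\Sigma$.
\end{lemma}

Proof. For an $L$-formula this follows from o-minimality. The property is
preserved by $\exists u\in P$, since thin families and $P$-open families are
closed under unions over $P$. For negation, replace $U_x$ by its exterior
$V_x$. The set $\neg\chi(x,M)\mathbin{\triangle}V_x$ is contained in the
union of $\chi(x,M)\mathbin{\triangle}U_x$ and $\partial U_x$. The last
family is thin by Lemma~\ref{derivative} and the finiteness of its rank.
\qed

\begin{theorem}\label{qe}
\begin{enumerate}
\item If $\Sigma\supseteq T_0$ has finite ranks and contains the smallness
axioms, every $L^*$-formula is equivalent modulo $\Sigma$ to a bounded one.
\item If $(M,A)\models T_0$ and $\Th(M,A)$ has finite ranks, then $(M,A)$ is
bounded.
\end{enumerate}
\end{theorem}

Proof. It suffices to treat $\exists y\,\chi(x,y)$ with $\chi$ bounded.
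Choose $U_x=\bigcup_u(l(x,u),r(x,u))$ and $D_x=g(x,P)$ such that
$\chi(x,M)$ and $U_x$ agree outside $D_x$. Under the smallness axioms $D_x$
contains no interval, so $\exists y\,\chi(x,y)$ is equivalent to
$$\exists u\,\chi(x,g(x,u))\ \vee\ \exists u\,\bigl(l(x,u)<r(x,u)\bigr).$$
Here and below, only finite values are substituted. This proves 1), and also
2) when $(M,A)$ satisfies the smallness axioms.

Otherwise, after a translation, there are a $P$-function $h$, a tuple $c$
and $\epsilon>0$ with $(-\epsilon,\epsilon)\subseteq h(c,P)$. These do not
depend on $\chi$. Enlarge $D_x$ so that it contains $0$ and all finite values
of $l(x,u)$ and $r(x,u)$. We claim that $\chi(x,M)$, if nonempty, has a point
at distance less than $\epsilon$ from some point of $D_x$.

Suppose $y\in\chi(x,M)$ is not such a point. Then $y$ lies in one of the
intervals $(l,r)$ making up $U_x$. By symmetry assume $y>0$, and let
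$s=\sup\{d\in D_x:d<y\}$. Then $l\le s\le y-\epsilon$. The point
$s+\epsilon/2$ lies in $(l,r)\setminus D_x$, so it satisfies $\chi$, and it
is at distance less than $\epsilon$ from a point of $D_x$. This proves the
claim.

Thus $\exists y\,\chi(x,y)$ is equivalent to
$\exists u\,\exists w\,\chi(x,g(x,u)+h(c,w))$, which is bounded over $c$. To
iterate, regard $c$ as part of $x$. \qed

\section{The Strongly Dependent Case}

We now prove Theorem~\ref{main}. The following results are quoted from
\cite{CS}, where they are Corollaries 1.3, 1.10 and 2.5. The first is due to
Guingona and the second to Shelah \cite{Sh1}. They are stated there for a
unary predicate, and we apply them to the sort $M^n$. A subset of a power of
a structure is {\em externally definable} if it is the trace of a set
definable in an elementary extension.

\begin{fact}\label{cs}
\begin{enumerate}
\item If $M$ has NIP, $\varphi(u,x)\in L$ and $c\in M$, there are
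$(M_1,A_1)\succ(M,A)$, $\theta\in L$ and $d\in A_1$ with
$\varphi(A,c)=\theta(A,d)$.
\item In a structure with NIP, a projection of an externally definable set
is externally definable.
\item If $M$ and $\Aind$ have NIP and every formula is equivalent in $(M,A)$
to a bounded one, then $(M,A)$ has NIP.
\end{enumerate}
\end{fact}

\begin{lemma}\label{external}
Suppose $M$ and $\Aind$ have NIP. If $\chi(u,x)$ is bounded and $c\in M$,
then $\chi(A,c)$ is externally definable in $\Aind$.
\end{lemma}

Proof. For $\chi\in L$ use Fact~\ref{cs} 1), noting that
$(A_1)_{\rm ind}\succ\Aind$. Then apply Fact~\ref{cs} 2) to each
quantifier. \qed

\begin{theorem}\label{nip}
If $(M,A)\models T_0$ and $\Th(M,A)$ has finite ranks, then $(M,A)$ has NIP
if and only if $\Aind$ does.
\end{theorem}

Proof. The pair interprets $\Aind$, which gives one direction. For the
other, add to $L$ the constants required by Theorem~\ref{qe}. By
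Lemma~\ref{external}, every set definable in the new induced structure is
externally definable in the old one, so the new one has NIP. Now apply
Fact~\ref{cs} 3). \qed

We regard $\Th(\Aind)$ as a set of bounded sentences. In view of
Theorems~\ref{qe} and~\ref{nip}, the next result completes the proof of
Theorem~\ref{main}.

\begin{theorem}\label{ranks}
If $\Aind$ is strongly dependent, then $T_0\cup\Th(\Aind)$ has finite ranks.
\end{theorem}

Proof. Suppose not. By compactness there are a model of this theory, which
we again call $(M,A)$, a $P$-open family $U_x$ and a tuple $c\in M$ such
that $F=\partial U_c$ has $F^{(j)}\neq\emptyset$ for all $j$. The set $F$ is
closed and nowhere dense.

Call $E\subseteq M$ {\em coded} if it is defined by a bounded formula over
$c$ and is contained in $g(c,P)$ for some $P$-function $g$. By
Lemma~\ref{functions}, quantification over a coded set preserves boundedness
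over $c$. We first extract from $F$ a tree in which each node has children
arbitrarily close to it.

\begin{claim}\label{tree}
There are nonempty coded sets $E_j$ and partial maps
$\pi_j:E_j\to E_{j+1}$, for $j<\omega$, such that:
\begin{enumerate}
\item the graph of $\pi_j$ is bounded over $c$, and $\pi_j$ has no fixed
point;
\item every $e\in E_{j+1}$ is a limit of points of $\pi_j^{-1}(e)$.
\end{enumerate}
\end{claim}

Proof. Suppose first that every $F^{(j)}$ has an isolated point. Put
$E_j=F^{(j)}\setminus F^{(j+1)}$, which is coded by Lemma~\ref{derivative}.
For $f\in E_j$ let $\pi_j(f)$ be the unique point of $E_{j+1}$ nearest to
$f$, if there is one. Then 1) is clear. Given $e\in E_{j+1}$, choose
$\epsilon>0$ so that no other point of $F^{(j+1)}$ is within $2\epsilon$ of
$e$. Every $f\in F^{(j)}$ with $0<|f-e|<\epsilon$ lies in $E_j$ and has
$\pi_j(f)=e$, and $e$ is a limit of such points.

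Otherwise some $K=F^{(j)}$ has no isolated point. By a {\em gap} we mean a
component of $M\setminus K$ with finite endpoints. Since $K$ is nowhere
dense, there is a gap between any two points of $K$. Let $E$ be the set of
right endpoints of gaps, and for $e\in E$ let $\lambda(e)$ be the length of
the gap ending at $e$. By Lemmas~\ref{components} and~\ref{derivative}, $E$
is coded and the relation $\lambda(e)\ge\lambda(f)$ is bounded over $c$. For
$f\in E$ let $\pi(f)$ be the largest $e\in E$ with $e<f$ and
$\lambda(e)\ge\lambda(f)$, if there is one. Take $E_j=E$ and $\pi_j=\pi$ for
all $j$.

To verify 2), let $e\in E$ and $0<\epsilon<\lambda(e)$. As $e$ is not
isolated in $K$, there is a point of $K$ in $(e,e+\epsilon)$, and hence a
point $f_0\in E\cap(e,e+\epsilon)$. Distinct elements of
$\{f\in E:f>e,\ \lambda(f)\ge\lambda(f_0)\}$ are at least $\lambda(f_0)$
apart. So by definable completeness this set has a least element
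$f\le f_0$. Every point of $E$ strictly between $e$ and $f$ has a shorter
gap than $f$, while $\lambda(f)\le f-e<\lambda(e)$. Thus $\pi(f)=e$. \qed

Fix $P$-functions $g_j$ with $E_j\subseteq g_j(c,P)$, and for $f$ in the
domain of $\pi_j$ put $d_j(f)=|f-\pi_j(f)|>0$. Let $\varphi_j(u;v,w)$ say
that $g_0(c,u)\in E_0$, that $e_j=\pi_{j-1}\cdots\pi_0(g_0(c,u))$ is defined,
that $e_j$, $g_j(c,v)$ and $g_j(c,w)$ are in the domain of $\pi_j$, and that
$$d_j(g_j(c,v))\le d_j(e_j)\le d_j(g_j(c,w)).$$
Each $\varphi_j$ is bounded over $c$, and the tuple $u$ is the same for
all $j$.

\begin{claim}\label{pattern}
For every $N$ there are tuples $b_{j,i}$ $(j,i<N)$ and $a_\sigma$
$(\sigma:N\to N)$ from $A$ such that $\varphi_j(a_\sigma;b_{j,i})$ holds
exactly when $\sigma(j)=i$.
\end{claim}

Proof. We choose finite sets $S_j\subseteq E_j$ by downward induction,
starting from a singleton $S_N=\{e_N\}$. Given $S_{j+1}$, choose in turn for
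$i=0,\dots,N-1$ a set $S_{j,i}$ consisting of one $\pi_j$-preimage of each
point of $S_{j+1}$. By Claim~\ref{tree} 2) we can make all values of $d_j$ on
$S_{j,i}$ smaller than all its values on $S_{j,0},\dots,S_{j,i-1}$. Let
$S_j=\bigcup_iS_{j,i}$. Let $b_{j,i}=(v,w)$, where $g_j(c,v)$ and $g_j(c,w)$
are points of $S_{j,i}$ at which $d_j$ is least and greatest.

Given $\sigma$, let $e_j$ be the preimage of $e_{j+1}$ in $S_{j,\sigma(j)}$,
for $j=N-1,\dots,0$. Choose $a_\sigma$ with $g_0(c,a_\sigma)=e_0$. For fixed
$j$ the $b_{j,i}$ determine $N$ disjoint intervals, and $d_j(e_j)$ lies in
the one with index $\sigma(j)$. \qed

Since $\Aind$ has NIP, Lemma~\ref{external} provides formulas
$\theta_j(u;v,w,z)$ in the language of $\Aind$, and tuples $t_j$ in one
elementary extension of $\Aind$, such that $\theta_j(u;v,w,t_j)$ agrees with
$\varphi_j(u;v,w)$ on $A$. By Claim~\ref{pattern} the $\theta_j$ form a
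pattern, with parameters $(b_{j,i},t_j)$. This contradicts the strong
dependence of $\Aind$. \qed

\section{Some consequences}

The elimination in Theorem~\ref{qe} 1) is uniform, so it yields a complete
set of axioms.

\begin{theorem}
Let $M$ be an o-minimal expansion of $(\R,<,+)$, and let $A\subseteq\R^n$ be
countably infinite with $\Aind$ strongly dependent. Then $\Th(M,A)$ is
axiomatized by $\Th(M)$, $\Th(\Aind)$, definable completeness and the
smallness axioms. It is decidable if $\Th(M)$ and $\Th(\Aind)$ are. Every
definable set is Borel, and every definable subset of $\R$ differs from an
open set by a countable set.
\end{theorem}

Proof. The smallness axioms hold because $g(x,P)$ is countable. By
Theorems~\ref{ranks} and~\ref{qe} 1), the listed axioms make every sentence
equivalent to a bounded one, and bounded sentences are decided by
$\Th(M)\cup\Th(\Aind)$. If $\Th(M)$ is decidable, we can enumerate the
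$P$-functions by searching through proofs from $T_0$. If $\Th(\Aind)$ is
decidable too, we therefore have a complete, recursively enumerable set of
axioms. The last sentence follows from boundedness and Lemma~\ref{normal}.
\qed

The pair in Theorem~\ref{main} need not be strongly dependent. For fields
there is exactly one obstruction.

\begin{theorem}
Let $M$ be an o-minimal expansion of an ordered field and let $(M,A)$ be
definably complete. Then $(M,A)$ is strongly dependent if and only if $\Aind$
is strongly dependent and no model of $\Th(M,A)$ defines an infinite discrete
subset of its universe.
\end{theorem}

Proof. The first condition is clearly necessary. That the second is
necessary is due to Dolich and Goodrick \cite{DG}, and we recall the
argument. In an $\aleph_1$-saturated model an infinite discrete definable set
has an infinite definable subset $D\subseteq[-R,R]$ whose points are at least
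$\eta$ apart, for some $R,\eta>0$. Take $0<t\le1/2$ with $8tR\le\eta$. Then
the formulas
$$(\exists d_0,\dots,d_{j-1}\in D)\quad
\Bigl|y-\sum_{i<j}t^id_i-t^jz\Bigr|<t^j\eta/2$$
form a pattern in $y$, as witnessed by the sums $\sum_{i<N}t^id_i$ with
$d_i\in D$.

Conversely, assume both conditions and suppose the pair has a pattern
$\varphi_j(y;z_j)$. Strong dependence can be tested in one variable
\cite{Sh2,KOU}, so we may take $y$ to be a singleton. By Theorem~\ref{main}
we may name constants and take the $\varphi_j$ bounded. By
Lemma~\ref{normal}, $\varphi_j(M;z)$ agrees with a $P$-open $U^j_z$ outside
some $g_j(z,P)$. Pass to a sufficiently saturated and homogeneous model. By
Ramsey's theorem and compactness there are mutually indiscernible rows
$(b_{j,i})_{i\in\mathbb Z}$ and an element $a$ such that
$\varphi_j(a;b_{j,i})$ holds exactly when $i=0$. The rows can be shifted
independently by automorphisms.

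Suppose $a=g_j(b_{j,i},e)$ for some $j,i$ and some tuple $e$ from $A$. For
$m\ne j$ let $\psi_m(u;z)$ be $\varphi_m(g_j(b_{j,i},u);z)$. Shifting the
rows other than row $j$ shows that the $\psi_m$ form a pattern with $u$
ranging over $A$. By Lemma~\ref{external}, each $\psi_m(A;b_{m,k})$ is
externally definable in $\Aind$. For fixed $m$ these sets are conjugate under
automorphisms of $\Aind$, so they are traces of instances of a single formula
$\theta_m$. The $\theta_m$ form a pattern in $\Aind$, a contradiction.

So $a$ lies in no $g_j(b_{j,i},P)$, and $a\in U^j_{b_{j,i}}$ exactly when
$i=0$. Each of these open sets has finitely many components, since the
midpoints of its components with finite endpoints form a discrete set. By
indiscernibility the number does not depend on $i$. Hence the sets
$U^j_{b_{j,i}}$ with $j<2$ and $0\le i<N$ generate a Boolean algebra with
$O(N)$ atoms. But shifting the first two rows carries $a$ into $N^2$
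different atoms. \qed

We end with an example. Let $G$ be an abelian variety over $\Q$, and view
$G(\R)$ as a semialgebraic subset of some $\R^n$. Mazur \cite{Ma} conjectures
that the following always holds.
\begin{quote}
$(*)$ If $B$ is a $\Q$-simple isogeny factor of $G$ and $B(\Q)$ is infinite,
then the closure of $B(\Q)$ contains the identity component $B(\R)^0$.
\end{quote}
This is clear when $B$ is an elliptic curve, and Waldschmidt \cite{Wa} proved
it when $B$ has dimension $d$ and rank at least $d^2-d+1$. For $G$ of
dimension one the next theorem is in \cite{GH,CS}.

\begin{theorem}
If $G$ satisfies $(*)$, then $(\R,+,\cdot,G(\Q))$ has NIP.
\end{theorem}

Proof. Name all real numbers. The group $G(\Q)$ is finitely generated, and we
may assume it is infinite. Let $\Gamma$ be a torsion-free subgroup of finite
index. Since $G(\Q)$ is definable from $\Gamma$, it suffices by
Theorem~\ref{main} to show that $\Gamma_{\rm ind}$ is strongly dependent.

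Let ${\cal D}_k$ consist of the finite unions of sets
$\gamma+m(Z\cap\Gamma^k)$, where $\gamma\in\Gamma^k$, $m\ge1$ and $Z$ is
semialgebraic. In such a description $m$ can be replaced by any multiple. It
follows that ${\cal D}_k$ is a Boolean algebra. It is closed under the maps
$z\mapsto\gamma+mz$, and it contains every subgroup of finite index in
$B\cap\Gamma^k$, for each abelian subvariety $B$ of $G^k$.

We show that the projection $\pi:G^{k+1}\to G^k$ takes ${\cal D}_{k+1}$ into
${\cal D}_k$. After splitting into cosets and translating, it is enough to
prove that $\pi(Z\cap H)\in{\cal D}_k$ in the following situation: $B$ is an
abelian subvariety of $G^{k+1}$ over $\Q$ with $B(\Q)$ Zariski dense, $H$ has
finite index in $B\cap\Gamma^{k+1}$, and $Z\subseteq B(\R)$ is semialgebraic.
We use induction on $\dim B$. As $Z$ is arbitrary, we may replace $H$ by any
subgroup of finite index.

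Let $K$ be the identity component of $B\cap\ker\pi$. By Poincar\'e
reducibility there is an abelian subvariety $C$ over $\Q$ with $K+C=B$ and
$K\cap C$ finite. Since $\pi$ has finite kernel on $C$, there are $m\ge1$ and
a homomorphism $\rho:G^k\to C$ over $\Q$ with $\rho\pi=m$ on $C$. Put
$H_1=H\cap K(\R)^0$ and $H_2=H\cap C$, and replace $H$ by $H_1+mH_2$. The
variety $K$ is isogenous to a product of simple factors of $G$ of positive
rank. So by $(*)$, $H_1$ is dense in $K(\R)^0$.

Let $O$ be the interior of $Z$ in $B(\R)$. Then $Z\setminus O$ lies in a
proper subvariety $Y$ of $B$. By Faltings's theorem \cite{Fa}, $Y\cap H$ is a
finite union of cosets of subgroups of $H$. Their Zariski closures have
smaller dimension than $B$, so $\pi((Z\setminus O)\cap H)\in{\cal D}_k$ by
induction. By the density of $H_1$,
$$\pi(O\cap H)=m\cdot\{z\in\pi(H_2):(\rho(z)+K(\R)^0)\cap O\ne\emptyset\}.$$
The condition on $z$ is semialgebraic, and $\pi(H_2)$ has finite index in
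$\pi(C)\cap\Gamma^k$. So this set is in ${\cal D}_k$ too.

Thus every definable set of $\Gamma_{\rm ind}$ is in some ${\cal D}_k$.
Suppose the $\varphi_j(u;z_j)$ form a pattern with $u\in\Gamma^k$. Describe
$\varphi_0,\dots,\varphi_{nk}$ using one common $m$, and write
$u=\gamma+mu'$ with $\gamma$ in a fixed finite set of coset representatives.
For fixed $\gamma$, each instance of one of these formulas is a semialgebraic
condition on $u'\in\R^{nk}$, drawn from finitely many semialgebraic families.
By the usual bound on sign conditions, $N$ instances of each formula cut
$\Gamma^k$ into $O(N^{nk})$ pieces. The pattern requires $N^{nk+1}$ pieces, a
contradiction. \qed

\end{document}
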